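\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\shHom}{\mathcal{H}\!\mathit{om}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Rank two bundles and global resolutions]
{Rank two bundles and global resolutions\\ on singular surfaces}
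\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Schr\"oer and Vezzosi:
a \emph{proper surface} carries rank two vector bundles with prescribed
determinant and unbounded second Chern number, and a
\emph{separated normal surface} has enough vector bundles to resolve all
coherent sheaves. In each case the bundles come from a single extension of
an ideal by a sheaf of rank one. The obstruction to this extension is
removed by a linear relation in the first case, and by deleting finitely
many regular points in the second.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $Y$ be an algebraic surface. Is every coherent $\O_Y$-module a quotient
of a vector bundle? An ample invertible sheaf settles this at once, but a
proper normal surface may have no nontrivial invertible sheaves
\cite{Schroeer 1999}. One then has to build bundles of higher rank from
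local data.

Schr\"oer and Vezzosi \cite{SV 2004} did this in two ways. They found rank
two bundles with given determinant and arbitrarily large second Chern number
on every \emph{proper} surface, and they answered the above question
affirmatively for \emph{separated normal} surfaces. Their proof of the latter
result uses Nagata compactification, resolution of singularities, formal
functions, Bourbaki's lemma, Kleiman transversality, elementary
transformations and Serre duality. Gross \cite{Gross 2012} removed the
normality assumption by constructing cohomologically ample families of
bundles. Mathur \cite{Mathur 2021} and Mathur and Schr\"oer \cite{MS 2023}
found a different approach, which also reaches algebraic spaces and higher
dimensions. They algebraize a formal neighborhood by Tannaka duality, and
glue modules by descent along flat Mayer--Vietoris squares.

The purpose of this note is to prove both results of \cite{SV 2004}, in their
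original generality, with none of these tools (Theorems \ref{existence} and
\ref{quotient}). We need only the local-to-global sequence for $\Ext$,
the cohomology of affine schemes, and basic facts on curves and reflexive
sheaves. We do not reprove the more general statements of the later papers.

The main point for global resolutions is the following. Let $D$ be the
complement of an affine open set $U$. It is enough to map a vector bundle to
$\O_Y(-D)$ so that the map is surjective \emph{over $U$}. We are therefore
free to shrink $\O_Y(-D)$ at the singular points on $D$, until it has two
generators there. The relations between these generators form the sheaf
$\O_Y(D)$, which is already defined globally. What is left is one obstruction
in $H^2$. This group vanishes after deleting a few regular points of $Y$, and
vector bundles extend over such points.

Several ingredients come from earlier work. Gluing local extensions is
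Serre's construction \cite{Serre 1961}, and it also underlies \cite{SV 2004}
and \cite{Gross 2012}. The reduction to the ideal of $D$ is taken from
\cite{SV 2004}, Proposition 2.2, in the form with tensor powers used in
\cite{Gross 2012}, Section 1. In that section Gross also shrinks a scheme
until the complement of an affine open set is affine, and uses the resulting
vanishing of $H^2$ (see \cite{RV 2004}) to lift invertible sheaves from the
reduction. The same shrinking, followed by extension over the deleted locus,
is the frame of the proof in \cite{MS 2023}, which is the closest to ours.
Our contribution is to see that on the shrunken surface one rank two
extension replaces the formal gluing. The proof of Theorem \ref{existence}
adapts the Cayley--Bacharach argument known for smooth surfaces
(\cite{GH 1978}; \cite{HL 2010}, Section 5.1).

\section{Bundles with large second Chern number}

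We fix an arbitrary ground field $k$. As in \cite{SV 2004}, a \emph{surface}
is a $k$-scheme of finite type all of whose irreducible components have
dimension two. A \emph{vector bundle} is a locally free sheaf of finite rank.

In this section $Y$ is a proper surface, possibly reducible or nonreduced.
Its Cohen--Macaulay locus $W\subset Y$ is open and dense. Second Chern
numbers are defined in \cite{SV 2004} by means of the $S_2$-ization
$f:X\ra Y$. This is a finite morphism from a Cohen--Macaulay surface, and an
isomorphism over $W$. For a vector bundle $\shF$ of rank two with determinant
$\shL$, the definition reads
$$
\chi(f^*\shF)=\tfrac12\, f^*\shL\cdot(f^*\shL-\omega_X)-c_2(\shF)+2\chi(\O_X).
$$
By the Riemann--Roch formula for the invertible sheaf $f^*\shL$, this is the
same as
\begin{equation}
\label{chern}
c_2(\shF)=\chi(f^*\shL)+\chi(\O_X)-\chi(f^*\shF).
\end{equation}

\begin{theorem}
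\label{existence}
Let $Y$ be a proper surface, $\shL$ an invertible $\O_Y$-module, and
$c\geq 0$ an integer. Then some vector bundle $\shF$ of rank two on $Y$ has
$\det(\shF)\simeq\shL$ and $c_2(\shF)\geq c$.
\end{theorem}

Both sections of this note use the following standard gluing principle.

\begin{proposition}
\label{gluing}
Let $\shJ$ and $\shN$ be coherent sheaves on a noetherian scheme $S$, with
$\shJ$ locally free outside a finite set $\Sigma$ of closed points. There is a
$\Gamma(S,\O_S)$-linear map
$$
\delta:\bigoplus_{y\in\Sigma}\Ext^1_{\O_{S,y}}(\shJ_y,\shN_y)\lra
H^2(S,\shHom(\shJ,\shN)),
$$
natural in $\shJ$, whose kernel consists of those families of local
extensions that come from a global extension
$0\ra\shN\ra\shF\ra\shJ\ra 0$.
\end{proposition}

\begin{proof}
The sheaf $\shExt^1(\shJ,\shN)$ is supported on $\Sigma$, so the direct sum is
its group of global sections. The local-to-global spectral sequence gives the
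exact sequence
$$
\Ext^1(\shJ,\shN)\lra H^0(S,\shExt^1(\shJ,\shN))
\stackrel{\delta}{\lra} H^2(S,\shHom(\shJ,\shN)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Put $n=c+\dim_k H^2(Y,\shL)$. Choose distinct closed points
$y_1,\ldots,y_n\in W$, and a regular sequence $a_i,b_i$ in the maximal ideal
of each $\O_{Y,y_i}$. After trivializing $\shL_{y_i}$, the Koszul complex
becomes an extension
$$
e_i:\qquad 0\lra\shL_{y_i}\lra\O_{Y,y_i}^{\oplus 2}\lra(a_i,b_i)\lra 0.
$$
For $T\subset\{1,\ldots,n\}$, let $\shJ_T\subset\O_Y$ be the ideal with stalk
$(a_i,b_i)$ at $y_i$ for $i\in T$, and equal to $\O_Y$ elsewhere. Since $Y$
has depth two at the $y_i$, the restriction map $\shL\ra\shHom(\shJ_T,\shL)$ is
bijective. So the obstruction map $\delta_T$ of Proposition \ref{gluing} for
the pair $\shJ_T,\shL$ takes values in $H^2(Y,\shL)$. By naturality,
$\delta_T$ is the restriction of $\delta=\delta_{\{1,\ldots,n\}}$ to the
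summands with $i\in T$.

The solutions $\lambda\in k^n$ of $\sum\lambda_i\delta(e_i)=0$ form a subspace
of dimension at least $c$. Such a subspace projects onto $k^c$ for a suitable
choice of $c$ coordinates. Hence there is a solution for which
$T=\{i\mid\lambda_i\neq 0\}$ has at least $c$ elements. The local extensions
$\lambda_ie_i$, $i\in T$, then come from a global extension
$$
0\lra\shL\lra\shF\lra\shJ_T\lra 0.
$$
Let $Z\subset Y$ be the finite subscheme defined by $\shJ_T$. For $i\in T$ the
scalar $\lambda_i$ is a unit, so $\lambda_ie_i$ has the same middle term as
$e_i$. Thus $\shF$ is free of rank two at the points of $Z$. On $Y-Z$ it is an
extension of $\O_Y$ by $\shL$. So $\shF$ is a vector bundle, and
$\det(\shF)\simeq\shL$ on $Y-Z$. This isomorphism and its inverse extend over
$Z$, because the depth there is two.

Our extension is locally split outside $Z$, and $f$ is an isomorphism near
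$Z$. The sequence
$$
0\lra f^*\shL\lra f^*\shF\lra\O_X\lra\O_{f^{-1}(Z)}\lra 0
$$
is therefore exact, and (\ref{chern}) gives
$c_2(\shF)=\dim_k H^0(Z,\O_Z)\geq c$.
\end{proof}

\section{Construction of global resolutions}

We turn to the main result. From the preceding section we use only
Proposition \ref{gluing}.

\begin{theorem}
\label{quotient}
On a separated normal surface $Y$, every coherent sheaf $\shM$ admits a
surjection from a vector bundle.
\end{theorem}

We may treat the connected components one at a time, so from now on $Y$ is a
separated normal \emph{integral} surface. Its singular locus $\Sing(Y)$ is
finite. Recall that a reflexive coherent sheaf on $Y$ is free at the regular
points, and is the direct image of its restriction to any open set with
finite complement (\cite{Hartshorne 1980}, Corollary 1.4 and Proposition 1.6).
This applies to biduals, and to the sheaves $\O_Y(D)$ attached to Weil
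divisors.

We first write down the local extensions.

\begin{proposition}
\label{local}
Let $D\subset Y$ be an effective Weil divisor and $y\in D$ a closed point.
There is a submodule $J_y\subset\O_Y(-D)_y$ of finite colength and an exact
sequence
\begin{equation}
\label{local extension}
0\lra\O_Y(D)_y\lra\O_{Y,y}^{\oplus 2}\lra J_y\lra 0.
\end{equation}
\end{proposition}

\begin{proof}
Write $A=\O_{Y,y}$ and $I=\O_Y(-D)_y$. Choose a nonzero $a\in I$, and let
$\primid_1,\ldots,\primid_r$ be the primes of height one containing $a$. The
semilocalization of $A$ at these primes is a principal ideal domain, so some
$b\in I$ generates all the $I_{\primid_i}$. At the other primes of height one,
$a$ is a unit. Hence $J_y=(a,b)$ agrees with $I$ at all primes of height at
most one, and $I/J_y$ has finite length.

The kernel of $(a,b):A^{\oplus 2}\ra J_y$ consists of the pairs $(tb,-ta)$,
where $t$ is a rational function with $tJ_y\subset A$. As $A$ is normal, this
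condition can be tested at the primes of height one, where $J_y$ and $I$
agree. It therefore means that $t\in\O_Y(D)_y$.
\end{proof}

The obstruction to gluing will vanish for the following known reason
(compare \cite{RV 2004}).

\begin{proposition}
\label{vanishing}
Let $X$ be a separated noetherian scheme, and $U\subset X$ an affine open set
whose reduced complement $C=X-U$ is affine. Then $H^2(X,\shG)=0$ for every
quasicoherent sheaf $\shG$.
\end{proposition}

\begin{proof}
The inclusion $j:U\ra X$ is an affine morphism, so $j_*(\shG|_U)$ has no higher
cohomology. Consider the exact sequence of quasicoherent sheaves
$$
0\lra\shK\lra\shG\lra j_*(\shG|_U)\lra\shQ\lra 0.
$$
The outer terms vanish on $U$. Each of them is thus an increasing union of
quasicoherent sheaves on the infinitesimal neighborhoods of $C$. These
neighborhoods are affine, and cohomology commutes with direct limits
(\cite{Hartshorne 1977}, Chapter III, Exercise 3.1 and Proposition 2.9). So
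$\shK$ and $\shQ$ have no higher cohomology either, and
$H^2(X,\shG)\simeq H^2(X,\shG/\shK)\simeq H^1(X,\shQ)=0$.
\end{proof}

We can now construct the bundles.

\begin{proposition}
\label{rank two}
Let $U\subset Y$ be a nonempty affine open set, and $\shI\subset\O_Y$ the ideal
of its reduced complement $D$. There is a vector bundle $\shE$ of rank two on
$Y$ and a map $\shE\ra\shI$ that is surjective over $U$.
\end{proposition}

\begin{proof}
We may assume that $D$ is nonempty. It has no isolated point $y$. Otherwise
choose an affine open set $V$ with $V\cap D=\{y\}$. Then $V-\{y\}=V\cap U$ is
affine by separatedness, and has the same ring of functions as $V$ by
normality, which is absurd. So $D$ is a Weil divisor and $\shI=\O_Y(-D)$.

Put $\Sigma=D\cap\Sing(Y)$. A separated noetherian scheme of dimension one has
an ample invertible sheaf (\cite{Stacks}, Tag 09NZ), so each of its finite
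subsets lies in an affine open set (\cite{EGA II}, Corollary 4.5.4). Choose an
affine open set $C\subset D$ containing $\Sigma$ and the generic points of
$D$. Then $P=D-C$ is a finite set of regular closed points of $Y$, and
Proposition \ref{vanishing} applies to
$$
X=Y-P=U\cup C.
$$

For each $y\in\Sigma$ choose $J_y\subset\shI_y$ as in Proposition \ref{local}.
Let $\shJ$ be the kernel of the map from $\shI|_X$ to the skyscraper sheaf
$\bigoplus_{y\in\Sigma}\shI_y/J_y$. This coherent ideal has stalk $J_y$ at
$y\in\Sigma$, and agrees with $\shI$ on $X-\Sigma$. Every point of $X-\Sigma$
is regular or lies outside $D$, so both $\shJ$ and $\O_Y(D)$ are invertible
there. By Propositions \ref{gluing} and \ref{vanishing}, the sequences
(\ref{local extension}) come from an extension
$$
0\lra\O_Y(D)|_X\lra\shF\lra\shJ\lra 0
$$
on $X$. The sheaf $\shF$ is free of rank two at the points of $\Sigma$ by
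construction, and elsewhere it is an extension of two invertible sheaves. So
it is a vector bundle of rank two on $X$.

Extend $\shF$ to a coherent sheaf on $Y$ (\cite{Hartshorne 1977}, Chapter II,
Exercise 5.15), and let $\shE$ be the bidual of this extension. Then
$\shE|_X=\shF$, and $\shE$ is also free at the points of $P$, since these are
regular. As $\shE$ and $\shI$ are reflexive, the map
$\shF\ra\shJ\subset\shI|_X$ extends to a map $\shE\ra\shI$. It is surjective
over $U$, because $\shJ|_U=\shI|_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
Let $U\subset Y$ be a nonempty affine open set, and take $\shE\ra\shI$ as in
Proposition \ref{rank two}. Choose sections $s_1,\ldots,s_m$ generating
$\shM|_U$. Every section of $\shM$ over $U$ extends to a map $\shI^n\ra\shM$ for
all large $n$ (\cite{EGA I}, Proposition 6.9.17). Taking one $n\geq 1$ for all
the $s_i$, we get maps
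$$
(\shE^{\otimes n})^{\oplus m}\lra(\shI^n)^{\oplus m}\lra\shM,
$$
both surjective over $U$. The direct sum of these composites over a finite
affine open covering of $Y$ is a surjection from a vector bundle onto $\shM$.
\end{proof}

\begin{remark}
The bundles $\shE$ depend only on the affine covering, and not on $\shM$. They
have trivial determinant, because this holds outside the finite set
$\Sigma\cup P$. So if $Y$ is covered by $r$ affine open sets, there are $r$
vector bundles of rank two with trivial determinant such that every coherent
sheaf is a quotient of a finite direct sum of their tensor powers.
\end{remark}

\begin{thebibliography}{99}

\bibitem{GH 1978}
P.~Griffiths, J.~Harris:
Residues and zero-cycles on algebraic varieties.
Ann.\ of Math.\ 108 (1978), 461--505.

\bibitem{Gross 2012}
P.~Gross:
The resolution property of algebraic surfaces.
Compositio Math.\ 148 (2012), 209--226. arXiv:1001.2206.

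\bibitem{EGA II}
A.~Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique II.
Publ.\ Math.\ IH\'ES 8 (1961).

\bibitem{EGA I}
A.~Grothendieck, J.~Dieudonn\'e:
\'El\'ements de g\'eom\'etrie alg\'ebrique I.
Springer, Berlin, 1971.

\bibitem{Hartshorne 1977}
R.~Hartshorne:
Algebraic geometry.
Springer, New York, 1977.

\bibitem{Hartshorne 1980}
R.~Hartshorne:
Stable reflexive sheaves.
Math.\ Ann.\ 254 (1980), 121--176.

\bibitem{HL 2010}
D.~Huybrechts, M.~Lehn:
The geometry of moduli spaces of sheaves. Second edition.
Cambridge University Press, Cambridge, 2010.

\bibitem{Mathur 2021}
S.~Mathur:
The resolution property via Azumaya algebras.
J.\ Reine Angew.\ Math.\ 774 (2021), 93--126. arXiv:1711.04871.

\bibitem{MS 2023}
S.~Mathur, S.~Schr\"oer:
The resolution property holds away from codimension three.
Trans.\ Amer.\ Math.\ Soc.\ 376 (2023), 1041--1063. arXiv:2109.09623.

\bibitem{RV 2004}
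M.~Roth, R.~Vakil:
The affine stratification number and the moduli space of curves.
In: Algebraic structures and moduli spaces, CRM Proc.\ Lecture Notes 38,
Amer.\ Math.\ Soc., Providence, 2004, 213--227.

\bibitem{Schroeer 1999}
S.~Schr\"oer:
On non-projective normal surfaces.
Manuscripta Math.\ 100 (1999), 317--321.

\bibitem{SV 2004}
S.~Schr\"oer, G.~Vezzosi:
Existence of vector bundles and global resolutions for singular surfaces.
Compositio Math.\ 140 (2004), 717--728. arXiv:math/0201128.

\bibitem{Serre 1961}
J.-P.~Serre:
Sur les modules projectifs.
S\'eminaire Dubreil--Pisot 14 (1960/61), Expos\'e 2.

\bibitem{Stacks}
The Stacks Project Authors:
The Stacks Project. \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
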